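\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\numberwithin{equation}{section}

\title[Tilting sheaves as holomorphic branes]{Tilting sheaves as holomorphic branes: existence and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
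For a projective manifold with transverse Bia\l ynicki-Birula stratifications, we prove that every affine holomorphic brane asymptotic to the conormal variety represents a tilting sheaf, and that every indecomposable tilting sheaf is a summand of such a brane. On all partial flag varieties, we classify the indecomposable tilting sheaves that are themselves holomorphic branes, and we classify the holomorphic Morse branes. On the full flag variety, both are indexed by the longest elements of the parabolic subgroups of the Weyl group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a complex semisimple group with Borel subgroup $B=HN$ and Weyl group $W$. Each Schubert cell of $\cB=G/B$ gives an indecomposable tilting perverse sheaf $T_w$, $w\in W$. The Nadler--Zaslow correspondence \cite{NZ,Nad09} makes $T_w$ an object of the Fukaya category of $T^*\cB$, but a priori only a twisted complex of branes. Jin \cite{Jin2} discovered that the big tilting sheaf $T_{w_0}$ is a single holomorphic brane, namely the fiber of the moment map of $N$ over a non-degenerate character. This is a symplectic counterpart of the limit constructions in \cite{Nad06} and \cite{Cam}. In this paper we settle what happens for every $w$.

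\begin{thm}\label{main}
Let $w\in W$.
\begin{enumerate}
\item There is a holomorphic brane in $T^*\cB$, isomorphic to an affine space, that represents a tilting sheaf of the form $T_w\oplus\bigoplus_{y<w}T_y^{\oplus m_y}$.
\item The sheaf $T_w$ itself is represented by a holomorphic brane if and only if $w$ is the longest element of a standard parabolic subgroup of $W$. The brane is then unique up to the action of $H$.
\end{enumerate}
\end{thm}

So the lower summands in (1) can be avoided for exactly $2^{\operatorname{rk}G}$ elements $w$. Part (1) holds for a general class of varieties, and part (2) has a version for every $G/P$.

\subsection{Tilting branes in cotangent bundles}
Let $K$ be a smooth connected projective variety with a $\bC^*$-action having finitely many fixed points. We assume throughout that the attracting cells $S_p$ and the repelling cells $S_p^-$ form transverse Whitney stratifications $\cS$ and $\cS^-$. Let $\Lambda$ and $\Lambda^\opp$ be their conormal varieties, and let $F_\Lambda(T^*K)$ be the category of branes asymptotic to $\Lambda$. Write $\cF_L$ for the sheaf represented by a brane $L$.

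Following \cite{Jin2}, a brane in $F_\Lambda(T^*K)$ is a \emph{Morse brane} if it meets $\Lambda^\opp$ only once, transversely and at a smooth point. Theorems 1.2 and 1.3 of \cite{Jin2} produce a tilting Morse brane $L_x$ from a covector $x$ at a fixed point, provided that $x$ has the minimal weight and is a smooth point of $\Lambda^\opp$. Our first result shows that the tilting property needs no transversality, smoothness or homogeneity.

\begin{thm}\label{criterion}
Let $L$ be a holomorphic brane in $F_\Lambda(T^*K)$ such that $L\cap\Lambda^\opp$ is finite. This holds whenever $L$ is an affine variety. Then $\cF_L$ is tilting, and
$$\cF_L\simeq\bigoplus_p T_p^{\oplus m_p},\qquad m_p=L\cdot CC(\IC_p^-).$$
\end{thm}

Here $\IC_p^-$ is the intersection cohomology sheaf of $\overline{S_p^-}$, and $m_p$ is the intersection number of $L$ with its characteristic cycle.

The second result supplies such branes over every cell. Let $f$ be a polynomial on $S_p$ of weight $k\geq1$, meaning $f(tx)=t^kf(x)$. Call $f$ \emph{non-degenerate} if $f|_{S_p\cap S_q^-}$ has no critical point for any $q\neq p$. Put
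$$L_f=\{(x,\xi)\in T^*K:\ x\in S_p,\ \xi|_{T_xS_p}=df_x\}.$$

\begin{thm}\label{construction}
If $f$ is non-degenerate, then $L_f$ is a holomorphic brane in $F_\Lambda(T^*K)$. It is isomorphic to an affine space and represents $T_p\oplus\bigoplus_{q<p}T_q^{\oplus m_q}$. Non-degenerate polynomials exist on every cell, and any choice of one for each cell gives a generating set of $F_\Lambda(T^*K)$.
\end{thm}

Jin's branes $L_x$ are the $L_f$ with $f$ linear of minimal weight. The model for both theorems is Nadler's work \cite{Nad06}. He obtains tilting sheaves as limits of Morse kernels, proves the corresponding multiplicity formula, and observes that every tilting sheaf is a summand of such a limit. His kernels are local and are not complex constructible. What is new here is the realization by closed algebraic Lagrangians.

\subsection{Application to partial flag varieties}
Let $K=G/P$. Its Schubert cells $S_w=Np_w$ are indexed by the set $W^P$ of minimal coset representatives. Let $\fu_x$ be the nilradical of the Lie algebra of the stabilizer of $x\in K$. For $w\in W^P$, put
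$$D(w)=\{i: s_iw<w\},\qquad e_w=\sum_{i\in D(w)}e_{-\alpha_i},$$
where $e_{-\alpha_i}$ is a root vector for the negative of the $i$-th simple root.

\begin{thm}\label{classification}
For $w\in W^P$, the following are equivalent.
\begin{enumerate}
\item[(a)] $T_w$ is represented by a holomorphic brane.
\item[(b)] Some holomorphic Morse brane meets $\Lambda^\opp$ in the component $\overline{T^*_{S_w^-}K}$.
\item[(c)] $p_w$ is the only point $x\in S_w$ with $e_w\in\fu_x$.
\end{enumerate}
If they hold, the branes in \textup{(a)} and \textup{(b)} are the same. They are the $L_f$ with $f(gp_w)=\psi(g)$, where $\psi:N\to\bC$ is a character that is nontrivial on exactly the simple root subgroups indexed by $D(w)$. If they fail, then no holomorphic brane represents $T_w\oplus T'$ with $T'$ a tilting sheaf supported in codimension at least two in $\overline{S_w}$.
\end{thm}

In particular, the construction of \cite{Jin2} already gives every holomorphic Morse brane in $T^*(G/P)$, so one has to go beyond Morse branes to reach the other cells. Condition (c) amounts to the closedness of an ascending manifold, in analogy with the very stable Higgs bundles of \cite{HH}.

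We work only with cotangent bundles, and do not address the extension to other symplectic resolutions proposed in \cite{Jin2}. We also do not claim a converse to Theorem \ref{criterion} in general.

\subsection{Organization}
Section \ref{sec:sheaves} describes the pairing between sheaves on the two stratifications. Section \ref{sec:fukaya} studies the flow on $T^*K$ and lists the facts that we use about its Fukaya category. Theorems \ref{criterion} and \ref{construction} are proved in Section \ref{sec:branes}, and Theorems \ref{classification} and \ref{main} in Section \ref{sec:flags}.

\section{Tilting perverse sheaves}\label{sec:sheaves}

\subsection{Opposite stratifications}
Dimensions are complex, and $n=\dim K$. The cell $S_p$ (resp.\ $S_p^-$) consists of the points $x$ with $tx\to p$ as $t\to0$ (resp.\ $t\to\infty$). Both cells are equivariantly isomorphic to linear representations of $\bC^*$. Put $d_p=\dim S_p$, and write $q\le p$ if $S_q\subset\overline{S_p}$. By transversality, $\Lambda\cap\Lambda^\opp$ is the zero section, and $S_p\cap S_q^-$ is either empty or smooth of dimension $d_p-d_q$. Hence
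\begin{equation}\label{onepoint}
\overline{S_p}\cap\overline{S_p^-}=\{p\}.
\end{equation}

The stratifications are automatically simple in the sense of \cite{Nad06,Jin2}. To see this, embed $K$ equivariantly in $\mathbb P(V)$, and let $v$ be a vector representing $p$, of weight $b$. Then $\overline{S_p^-}\subset\mathbb P(\bC v\oplus V_{<b})$. The coordinate along $v$ is therefore a section $\sigma_p$ of $\mathcal O(1)$ with
\begin{equation}\label{section}
S_p^-=\overline{S_p^-}\cap\{\sigma_p\neq0\}.
\end{equation}
The same argument applies to $S_p$.

\subsection{Tilting sheaves and Ringel duality}
Sheaves are constructible complexes of $\bC$-vector spaces, and all functors, including $\Hom$, are derived. Let $Sh_\cS(K)$ be the category of $\cS$-constructible sheaves. Let $\Delta_p$, $\nabla_p$ and $\IC_p$ be the $!$-, $*$- and intermediate extensions of $\bC_{S_p}[d_p]$. They are perverse. We add a superscript $-$ for their analogues on $\cS^-$.

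Let $i_p$ be the inclusion of the point $p$. A sheaf $\cF\in Sh_\cS(K)$ is \emph{tilting} if, for every $p$, the stalk $i_p^*\cF$ is concentrated in degree $-d_p$ and the costalk $i_p^!\cF$ in degree $d_p$. Equivalently, $\cF$ has both a $\Delta$-flag and a $\nabla$-flag. Every tilting sheaf is a direct sum of indecomposable ones $T_p$, where $T_p$ has support $\overline{S_p}$ and rank one on $S_p$ (see \cite{BBM}).

The next lemma is a form of geometric Ringel duality (cf.\ \cite{BBM,Nad06,Yun}). We include a proof in our generality.

\begin{lemma}\label{ringel}
\textup{(1)} For $\cF\in Sh_\cS(K)$,
$$\Hom(\Delta_p^-,\cF)\simeq i_p^*\cF[-d_p-n],\qquad \Hom(\nabla_p^-,\cF)\simeq i_p^!\cF[d_p-n].$$
Thus $\cF$ is tilting if and only if all these complexes are concentrated in degree $n$.

\textup{(2)} If $\cG\in Sh_{\cS^-}(K)$ is perverse, then $\Hom(\cG,T_p)$ is concentrated in degree $n$, and its dimension is the composition multiplicity $[\cG:\IC_p^-]$.
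\end{lemma}

\begin{proof}
(1) Let $j:S_p^-\hookrightarrow K$. By transversality and \cite[5.4.13, 5.4.14]{KS}, we have $j^!\cF\simeq j^*\cF[-2d_p]$ and $\Hom(\nabla_p^-,\cF)\simeq\Gamma(K,\Delta_p^-\otimes\cF)[-2n]$. So the two complexes are
$$\Gamma(S_p^-,j^*\cF)[-d_p-n]\quad\text{and}\quad\Gamma_c(S_p^-,j^!\cF)[d_p-n].$$
For sheaves on $S_p^-$ that are locally constant along the $\bC^*$-orbits, $\Gamma$ is the stalk at $p$ and $\Gamma_c$ is the costalk \cite[3.7.5]{KS}. This gives (1).

(2) The category $Sh_{\cS^-}(K)$ is generated by a finite exceptional collection, so its inclusion in $Sh(K)$ has a right adjoint. After a shift, we get a functor $\Phi:Sh_\cS(K)\to Sh_{\cS^-}(K)$ with
$$\Hom(\cG,\Phi\cF)=\Hom(\cG,\cF)[n].$$
By (1), $\Hom(\Delta_q^-,\Phi\Delta_p)$ is $\bC$ for $q=p$ and zero otherwise. Hence $\Phi\Delta_p\simeq\nabla_p^-$. By (1) again, $\Hom(\Phi\Delta_q,\Phi\nabla_p)$ is $\bC$ for $q=p$ and zero otherwise, just like $\Hom(\Delta_q,\nabla_p)$. The canonical map $\Delta_p\to\nabla_p$ becomes an isomorphism under $\Hom(\Delta_p^-,-)$ by \eqref{onepoint}, so $\Phi$ does not kill it. Since the $\Delta_q$ and the $\nabla_p$ each generate, $\Phi$ is fully faithful.

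It follows that $J=\Phi T_p$ is indecomposable. It has a $\nabla^-$-flag, so it is perverse, and $\Ext^{>0}(\nabla_q^-,J)=0$ for all $q$ by (1). Induction on the support, using the inclusions $\IC_q^-\subset\nabla_q^-$, gives $\Ext^{>0}(\IC_q^-,J)=0$. So $J$ is an indecomposable injective. By \eqref{onepoint}, $\Hom(\IC_p^-,J)=\Hom(\Delta_p^-,J)\ne0$. Thus $J$ is the injective hull of $\IC_p^-$, and (2) follows.
\end{proof}

\section{The Fukaya category of $T^*K$}\label{sec:fukaya}

\subsection{Two flows}
Let $\pi:T^*K\to K$ be the projection, and fix a Hermitian norm on the fibers. We identify $T^*K$ with the real cotangent bundle by taking real parts. Let $Z$ be the Liouville field, whose flow is multiplication by $e^t$. For $t\in\bR$, let $a_t$ be the induced action of $e^t\in\bC^*$ on $T^*K$. Its generator $X$ is the Hamiltonian field of a fiberwise linear function $h$, which vanishes on $\Lambda$ because the cells are $\bC^*$-stable.

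The varieties $\Lambda$ and $\Lambda^\opp$ are the attracting and repelling sets of the action on $T^*K$. So $\xi\in\Lambda$ if and only if $a_t\xi$ is bounded as $t\to-\infty$, and $\xi\in\Lambda^\opp$ if and only if it is bounded as $t\to+\infty$. The following compactness argument is familiar from the theory of quasi-Anosov systems \cite{Mane}.

\begin{lemma}\label{flow}
Let $\Sigma\subset T^*K-\Lambda^\opp$ be compact, and take any $\xi_j\in\Sigma$ and $t_j\to+\infty$. Then $|a_{t_j}\xi_j|\to\infty$, and every limit point of $a_{t_j}\xi_j/|a_{t_j}\xi_j|$ lies in $\Lambda$.
\end{lemma}

\begin{proof}
There is a constant $c$ such that
\begin{equation}\label{convex}
|a_s\xi|\le c\max(|\xi|,|a_t\xi|)\qquad\text{for all }\xi\text{ and }0\le s\le t.
\end{equation}
Otherwise there is a sequence of orbit segments on which the norm has maximum $1$ and tends to $0$ at both ends. The time from the maximum to either end then tends to infinity. So the maxima accumulate at a unit covector with bounded orbit, which is impossible since $\Lambda\cap\Lambda^\opp$ is the zero section.

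If $|a_{t_j}\xi_j|$ had a bounded subsequence, then by \eqref{convex} some limit of the $\xi_j$ would have a bounded forward orbit, contrary to $\Sigma\cap\Lambda^\opp=\emptyset$. This proves the first claim. Now put $\eta_j=a_{t_j}\xi_j/|a_{t_j}\xi_j|$. For large $j$, \eqref{convex} gives $|a_{-s}\eta_j|\le c$ for $0\le s\le t_j$. So every limit of the $\eta_j$ has a bounded backward orbit.
\end{proof}

\subsection{The Nadler--Zaslow correspondence}
We use branes in the sense of \cite{NZ,Nad09}, with local systems of rank one. A brane is a closed exact Lagrangian submanifold $L$ whose closure in the radial compactification of $T^*K$ is subanalytic. It carries a grading and a relative Pin structure, and the latter exists exactly when
\begin{equation}\label{pin}
w_2(L)=\pi^*w_2(K)|_L.
\end{equation}
It must also admit a tame perturbation, that is, a smooth family of Lagrangians that are tame for the conical metric and approach $L$ in the compactification. A Lagrangian that is conical outside a compact set is tame.

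Let $C(L)$ be the set of limits of sequences $\epsilon_jz_j$ with $z_j\in L$ and $\epsilon_j\to0^+$. The brane $L$ is \emph{asymptotic to} $\Lambda$ if $C(L)\subset\Lambda$.

A \emph{holomorphic brane} is a brane whose Lagrangian is a connected complex submanifold. Because of the subanalytic condition, it is algebraic \cite{PS}. The limit of $\epsilon L$ is then an effective algebraic cycle $[C(L)]$ with support $C(L)$.

We use the following known facts.
\begin{itemize}
\item[(F1)] \emph{Morphisms} \cite{NZ,Nad09}. There is a quasi-equivalence $F(T^*K)\simeq Sh(K)$, written $L\mapsto\cF_L$. Suppose that $C(L_0)\cap C(L_1)$ lies in the zero section. Then $\Hom(\cF_{L_0},\cF_{L_1})$ is computed by a Floer complex with basis $\phi(\epsilon L_0)\cap L_1$. Here $\epsilon>0$ is arbitrary, and $\phi$ is any compactly supported Hamiltonian diffeomorphism that makes the intersection transverse.

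\item[(F2)] \emph{Gradings} \cite{Jin1}. Complex Lagrangian tangent planes have a canonical grading, which varies continuously. It is normalized so that the conormal bundle of a smooth closed subvariety $Y$ represents $\bC_Y[\dim Y]$. A transverse intersection of two canonically graded complex planes has degree $n$. We always give a holomorphic brane $L$ this grading, and then $\cF_L$ is perverse.

\item[(F3)] \emph{Characteristic cycles} (\cite[\S1.1]{Nad09}, \cite{Jin1}). For a holomorphic brane, $CC(\cF_L)=[C(L)]$. In particular, $C(L)\subset\Lambda$ if and only if $\cF_L\in Sh_\cS(K)$.

\item[(F4)] \emph{Standard and costandard branes} \cite{NZ,Nad09}. With $\sigma_p$ as in \eqref{section}, put
$$L_p^\pm=T^*_{S_p^-}K\pm d\log\|\sigma_p\|,$$
graded by continuation from the canonical grading of the conormal bundle. Then $L_p^+$ represents $\nabla_p^-$, and $L_p^-$ represents $\Delta_p^-$.
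\end{itemize}

Locally on $K$, we have $\log\|\sigma_p\|=\log|g|+\varphi$ with $g$ holomorphic and $\varphi$ smooth. The term $\epsilon\,d\varphi$ does not affect the limit of $\epsilon L_p^\pm$. By Ginsburg's theorem \cite[Theorem 3.2]{Gin}, this limit is therefore $CC(\nabla_p^-)$ as a cycle, and $C(L_p^\pm)$ is its support. In particular $C(L_p^\pm)\subset\Lambda^\opp$.

Now let $L$ be a closed algebraic Lagrangian with $C(L)\subset\Lambda$. Normalizing an unbounded sequence in $L\cap\Lambda^\opp$ would give a unit covector in $\Lambda\cap\Lambda^\opp$. So $L\cap\Lambda^\opp$ is compact. The same argument shows:
\begin{equation}\label{bounded}
\begin{gathered}
\text{the sets } L\cap\epsilon L_p^\pm,\ 0<\epsilon\le1,\text{ are uniformly bounded,}\\
\text{and as }\epsilon\to0\text{ they accumulate only on }L\cap\Lambda^\opp.
\end{gathered}
\end{equation}

Suppose that $L$ is moreover a holomorphic brane, and let $\cG\in Sh_{\cS^-}(K)$ be perverse. The intersection number $L\cdot CC(\cG)$ is unchanged when we dilate $L$ to $[C(L)]$. By (F3) and the microlocal index formula \cite[\S9.5]{KS}, it equals $(-1)^n\chi(\Hom(\cG,\cF_L))$. Lemma \ref{ringel}(2) then gives
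\begin{equation}\label{index}
\cF_L\simeq\bigoplus_pT_p^{\oplus m_p}\quad\Longrightarrow\quad L\cdot CC(\cG)=\sum_pm_p\,[\cG:\IC_p^-].
\end{equation}

\section{Holomorphic tilting branes in $F_\Lambda(T^*K)$}\label{sec:branes}

\subsection{A criterion for the tilting property}
The branes $L_p^\pm$ are not holomorphic. However, they can be made holomorphic near any finite set of points, and this suffices.

\begin{proof}[Proof of Theorem \ref{criterion}]
The set $L\cap\Lambda^\opp$ is compact and algebraic, so it is finite if $L$ is affine.

Assume that it is finite. Fix $p$ and a sign $\pm$. Around the points $z\in L\cap\Lambda^\opp$, choose disjoint small holomorphic Darboux balls $B_z$, with smaller concentric balls $B_z''\Subset B_z'\Subset B_z$. Over $\pi(B_z)$, write $\log\|\sigma_p\|=\log|g_z|+\varphi_z$ as above. Let $\rho_z$ be a cutoff function supported in $B_z$ and equal to $1$ near $\overline{B_z'}$.

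Consider the time-one flow $\phi_\epsilon$ of $\epsilon\sum_z\rho_z\,\pi^*\varphi_z$, with the sign chosen so that it translates the fibers by $\mp\epsilon\,d\varphi_z$ on $B_z'$. For small $\epsilon$, the Lagrangian $L_\epsilon=\phi_\epsilon(\epsilon L_p^\pm)$ agrees in $B_z'$ with
$$T^*_{S_p^-}K\pm\epsilon\,d\log|g_z|,$$
which is a complex submanifold. Since $\phi_\epsilon$ tends to the identity, \eqref{bounded} shows that $L_\epsilon\cap L\subset\bigcup_zB_z''$ for small $\epsilon$. Fix such an $\epsilon$.

The grading of $L_\epsilon$ in $B_z'$ is obtained from that of the conormal bundle by continuation along a path of functions from $0$ to $\pm\epsilon\log|g_z|$. This path is homotopic to the straight one, along which all the Lagrangians are complex. So the grading is the canonical one.

By Sard's theorem, a generic small translation in the Darboux coordinates makes $L_\epsilon$ transverse to $L$ in $B_z''$. Such a translation is Hamiltonian, and we cut it off inside $B_z'$, outside a neighborhood of $\overline{B_z''}$. If it is small enough, all intersection points remain in the balls $B_z''$. There both Lagrangians are complex and canonically graded, so every generator has degree $n$ by (F2).

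By (F1) and (F4), the complexes $\Hom(\nabla_p^-,\cF_L)$ and $\Hom(\Delta_p^-,\cF_L)$ are concentrated in degree $n$. Hence $\cF_L$ is tilting by Lemma \ref{ringel}(1). The multiplicities are given by \eqref{index}.
\end{proof}

\subsection{Construction of a tilting brane over each cell}
Let $f$ be a polynomial of weight $k\geq1$ on $S_p$. The Lagrangian $L_f$ is stable under the flow $\tau_t=e^{kt}a_t$ of $kZ+X$. It is an equivariant affine bundle over $S_p$, and so it is an affine space on which $\tau$ acts linearly with positive weights. Its origin $x_f$ is the covector at $p$ that equals $df_p$ on $T_pS_p$ and vanishes on $T_pS_p^-$.

By transversality, the points of $L_f\cap T^*_{S_q^-}K$ correspond bijectively to the critical points of $f|_{S_p\cap S_q^-}$. Therefore
\begin{equation}\label{nondeg}
f\text{ is non-degenerate}\iff L_f\cap\Lambda^\opp=\{x_f\}.
\end{equation}
This holds in particular if $x_f$ is a smooth point of $\Lambda^\opp$, which is the hypothesis of \cite{Jin2}. Indeed, $L_f$ is transverse to $T^*_{S_p^-}K$ at $x_f$, and $L_f\cap\Lambda^\opp$ is $\tau$-stable.

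\begin{proof}[Proof of Theorem \ref{construction}]
Write $L=L_f$.

\emph{Step 1: $L$ is closed and asymptotic to $\Lambda$.}
Let $\Sigma\subset L$ be a sphere around $x_f$. It is disjoint from $\Lambda^\opp$ by \eqref{nondeg}, and $L$ is the union of a compact ball and the sets $\tau_t\Sigma$, $t\geq0$. By Lemma \ref{flow}, the norms of the points of $\tau_t\Sigma$ tend uniformly to infinity, and their directions accumulate only in $\Lambda$. So $L$ is closed and $C(L)\subset\Lambda$. Since $a_tL=e^{-kt}L$, the set $C(L)$ is stable under the flows of both $X$ and $Z$.

\emph{Step 2: $L$ is a brane.}
It is algebraic and contractible, so only the tame perturbation needs proof. As in \cite{Jin2} we cut off $X$; here we use the resulting Liouville field to make $L$ conical at infinity.

Apply Lemma \ref{flow} to the unit covectors of $\Lambda$. For large $t_0$, the norm $r$ defined by
$$r(\xi)^2=\int_0^{t_0}|a_t\xi|^2\,dt$$
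satisfies $X(r^2)=|a_{t_0}\xi|^2-|\xi|^2>0$ at every nonzero covector of $\Lambda$. So the conical open set $U=\{Xr>0\}$ contains $C(L)\cap\{r>0\}$. It also contains $L\cap\{r\geq R\}$ for large $R$.

Choose a smooth $\beta:\bR\to[0,1]$ equal to $1$ near $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $Z_R$ be the sum of $Z$ and the Hamiltonian field of $\frac1k\beta(r/R)h$. This is a Liouville field. It equals $Z+X/k$ near $\{r\le R\}$, where it is tangent to $L$, and it equals $Z$ on $\{r\geq2R\}$. Since $r$ Poisson commutes with $\beta(r/R)$,
$$Z_Rr=r+\tfrac1k\beta(r/R)\,Xr\geq r\quad\text{on }U.$$
Let $L_R$ be the union of $L\cap\{r\le R\}$ and the forward $Z_R$-orbits of the compact manifold $L\cap\{r=R\}$.

To control these orbits, dilate by $1/R$, which carries $Z_R$ to $Z_1$. On $C(L)$ we have $h=0$, and so $Z_1=Z+\beta(r)X/k$ there. Hence the orbits starting in $C(L)\cap\{r=1\}$ stay in $C(L)$, and they reach $\{r=2\}$ in time at most $\log2$. As $R\to\infty$, the sets $R^{-1}(L\cap\{r=R\})$ approach $C(L)\cap\{r=1\}$. By continuous dependence on initial conditions, their orbits stay in $U$ and arbitrarily close to $C(L)$ until they reach $\{r=2\}$. After that they are rays.

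For large $R$, the function $r$ is thus strictly increasing along all these orbits. So $L_R$ is a closed embedded submanifold diffeomorphic to $L$. It is Lagrangian because $Z_R$ is a Liouville field. It is conical on $\{r\geq2R\}$, hence tame. It agrees with $L$ on $\{r\le R\}$ and approaches $L$ in the compactification as $R\to\infty$. This is the required perturbation.

\emph{Step 3: the sheaf.}
By Theorem \ref{criterion}, $\cF_L$ is tilting. The cycle $[C(L)]$ lies over $\overline{S_p}$, and over $S_p$ it is $T^*_{S_p}K$ with multiplicity one. By (F3), $\cF_L\simeq T_p\oplus\bigoplus_{q<p}T_q^{\oplus m_q}$. Given one such brane for each cell, induction on $p$ shows that they generate all the $T_p$, and hence the whole category.

\emph{Step 4: existence.}
Let $k$ be a common multiple of the weights of $S_p$. The polynomials of weight $k$ include a power of each coordinate, so they have no common zero on $S_p-\{p\}$. By Bertini's theorem, for generic $f$ of weight $k$, the function $f|_{S_p\cap S_q^-}$ has no critical point on its zero set, for each $q\ne p$. Since $S_p\cap S_q^-$ is $\bC^*$-stable, Euler's identity shows that $f$ vanishes at every critical point. So $f$ is non-degenerate.
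\end{proof}

\section{The tilting branes in $T^*(G/P)$}\label{sec:flags}

We may assume that $G$ is adjoint. Let $K=G/P$, with $\bC^*$ acting through the cocharacter on which every simple root has weight $1$. Then $S_w=Np_w$ and $S_w^-=N^-p_w$, and the standing assumptions hold. Write $U_\gamma$ for the root subgroup of a root $\gamma$, and $y\lessdot w$ if $S_y$ is a divisor in $\overline{S_w}$. Schubert varieties are normal. So for $y\lessdot w$, the variety $\overline{S_w}$ is smooth along $S_y$, and $\overline{S_y^-}$ is smooth along $S_w^-$.

\subsection{Whittaker Lagrangians}
Let $\mu_N:T^*K\to\fn^*$ be the moment map of $N$, so that $\Lambda=\mu_N^{-1}(0)$. A character $\psi:N\to\bC$ vanishes on the non-simple root subgroups. Its \emph{support} is the set $I=\{i:\psi|_{U_{\alpha_i}}\neq0\}$. The characters with a given support form one $H$-orbit.

The character $\psi$ vanishes on the stabilizer of $p_y$ if and only if $I\subset D(y)$. In that case $f(gp_y)=\psi(g)$ defines a polynomial of weight $1$ on $S_y$, and we write $L_y^\psi=L_f$ and $x_y=x_f$. From the definition of the moment map,
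\begin{equation}\label{fiber}
\mu_N^{-1}(d\psi)=\bigsqcup_{y:\ I\subset D(y)}L_y^\psi.
\end{equation}

Identify $T_x^*K$ with $\fu_x$ by the Killing form, and let $e\in\fn^-$ correspond to $d\psi$. Then $\mu_N^{-1}(d\psi)$ consists of the covectors in $e+\fb$, and $\Lambda^\opp$ consists of those in $\fn^-$. Hence
\begin{equation}\label{springer}
L_w^\psi\cap\Lambda^\opp\cong\{x\in S_w: e\in\fu_x\}.
\end{equation}
If $I=D(w)$, then $e$ is $H$-conjugate to $e_w$. By \eqref{nondeg}, condition (c) of Theorem \ref{classification} then says exactly that $f$ is non-degenerate.

In general $L_w^\psi$ is not closed. The next lemma detects its boundary by a sign, of the kind that occurs in the Lagrangian residues of \cite{MO}.

\begin{lemma}\label{sign}
Suppose that $L=\overline{L_w^\psi}$ is smooth, and let $I\subset D(y)$. If $L\cap L_y^\psi$ is empty, then $L\cdot CC(\nabla_y^-)=0$. Otherwise $L\cdot CC(\nabla_y^-)=(-1)^c$, where $c$ is the codimension of $L\cap L_y^\psi$ in $L$.
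\end{lemma}

\begin{proof}
Let $\lambda$ be the cocharacter of $H$ on which $\alpha_i$ has weight $0$ for $i\in I$ and weight $1$ otherwise. It acts symplectically on $T^*K$, and it preserves $\psi$ and $L$. Let $N_I\subset N$ be its centralizer.

Since $I\subset D(y)$, every root of $N_I$ moves $p_y$. So all the weights of $\lambda$ on $S_y^-$ are negative, and $N_Ip_y$ is open in $K^\lambda$. The weights on $L_y^\psi$ are non-negative. Its fixed locus is $N_Ix_y$, which is a section of $T^*K^\lambda$ over $N_Ip_y$.

The same description applies to each piece of \eqref{fiber}. Hence $L\cap L_y^\psi$ is the set of points of $L$ that are attracted to $N_Ix_y$. As $L$ is closed and $N$-stable, this set is nonempty exactly when $N_Ix_y\subset L$. In that case, by the Bia\l ynicki-Birula theorem, $c$ is the number of negative weights on $T_{x_y}L$.

Choose $\sigma_y$ to be an $H$-eigenvector, and choose the metric to be invariant under the circle $\lambda(S^1)$. Then $L_y^+$ is stable under this circle. Orient it by translation from the conormal bundle. We have $C(L)\subset\mu_N^{-1}(0)=\Lambda$, so \eqref{bounded} gives
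$$L\cdot CC(\nabla_y^-)=L\cdot L_y^+.$$
We compute the right side by localization \cite{AB}, applied to the restriction to $L$ of the equivariant Thom class of $L_y^+$. This restriction has compact support.

The fixed locus of $L_y^+$ is the cotangent fiber $T^*_{p_y}K^\lambda$. If $L\cap L_y^\psi$ is empty, this fiber misses $L$, and the intersection number is zero. Otherwise it meets $L^\lambda$ only at $x_y$, transversely in $T^*K^\lambda$. The intersection number is then the product of the nonzero weights of $T^*K$ at $x_y$, divided by the corresponding products for $L$ and for $L_y^+$.

The nonzero weights of $T^*K$ are $\pm b_1,\dots,\pm b_l$, with $b_j>0$. Those of $L_y^+$ are the same as those of $T^*_{S_y^-}K$, namely $-b_1,\dots,-b_l$. Since $L$ is Lagrangian, its nonzero weights are $\epsilon_1b_1,\dots,\epsilon_lb_l$ for some signs $\epsilon_j$, of which $c$ are negative. The quotient is $\prod_j\epsilon_j=(-1)^c$.
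\end{proof}

\subsection{Rigidity}
We now show that the behavior of $T_w$ in codimension one forces a brane to be the closure of a Whittaker Lagrangian.

\begin{prop}\label{rigidity}
Let $L$ be a holomorphic brane with $\cF_L\simeq T_w\oplus T'$, where $T'$ is tilting and is supported in codimension at least two in $\overline{S_w}$. Then $L=\overline{L_w^\psi}$ for a character $\psi$ with support $D(w)$. Moreover, every $y\lessdot w$ is of the form $s_iw$ with $i\in D(w)$.
\end{prop}

\begin{proof}
Let $Y=S_w\cup\bigcup_{y\lessdot w}S_y$. This is a smooth open subset of $\overline{S_w}$.

\emph{Step 1: $L$ comes from a polynomial.}
Let $y\lessdot w$. By Lemma \ref{ringel}, the multiplicity of $\Delta_y$ in a $\Delta$-flag of $T_w$ is $[\Delta_y^-:\IC_w^-]$, which is $1$. The cycle $CC(\Delta_w)$ also contains $T^*_{S_y}K$ once. So $CC(\cF_L)$ contains $T^*_{S_w}K$ once and each $T^*_{S_y}K$ twice.

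By (F3), $\pi(L)$ is dense in $\overline{S_w}$. Over a dense open subset, $L\to S_w$ is a submersion. Since $L$ is Lagrangian, its fibers there are unions of translates of the conormal space. As $L$ is irreducible, $L|_Y$ is therefore the preimage, under $T^*K|_Y\to T^*Y$, of a closed smooth irreducible Lagrangian $L'\subset T^*Y$. We have
\begin{equation}\label{cycle}
[C(L')]=[Y]+2\sum_{y\lessdot w}[T^*_{S_y}Y].
\end{equation}

The coefficient of $[Y]$ is the degree of $L'\to Y$. So $L'$ is the closure of the graph of a closed rational $1$-form. A pole along a divisor in $S_w$ would give nonzero covectors of $C(L')$ over $S_w$, contrary to \eqref{cycle}. Hence the form is regular on the affine space $S_w$, and it equals $df$ for a polynomial $f$. Thus $L=\overline{L_f}$.

If $f$ is regular along $S_y$, the coefficient of $T^*_{S_y}Y$ in $[C(L')]$ is $0$. If $f$ has a pole of order $m\geq1$, then near a general point of $S_y$ we can write $f=u^{-m}$ in analytic coordinates, and the coefficient is $m+1$. By \eqref{cycle}, $f$ has a simple pole along each $S_y$. Its leading coefficient is a section $\theta_y$ of the normal bundle of $S_y$ in $Y$.

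\emph{Step 2: $\theta_y$ vanishes nowhere.}
Suppose that $\theta_y$ vanishes to order $\nu\geq1$ along a divisor in $S_y$. Near a general point of that divisor, there are analytic coordinates $(u,v,\dots)$ on $Y$ in which
$$S_y=\{u=0\},\qquad f=v^\nu/u+f_0,$$
with $f_0$ holomorphic. Translation by $-df_0$ preserves smoothness, the projection to $Y$, and the limit $C(L')$. After this translation, $L'$ is locally the product of a zero section and the closure $\Gamma$ of the surface
$$(u,v,\xi_u,\xi_v)=(u,\ v,\ -v^\nu/u^2,\ \nu v^{\nu-1}/u),\qquad u\neq0.$$

If $\nu=1$, letting $u\to0$ along $v=0$ shows that $dv\in C(L')$. This covector is not conormal to $S_y$, contrary to \eqref{cycle}.

If $\nu\geq3$, then $\Gamma$ is singular at the origin. Indeed, its coordinate ring is the monomial algebra $\bC[u,v,v^\nu/u^2,v^{\nu-1}/u]$. The monomials $u$ and $v^\nu/u^2$ are the only generators on the two boundary rays of the cone of exponents, so they are indecomposable. They do not generate $v$, so the tangent space at the origin has dimension at least $3$. This contradicts the smoothness of $L'$.

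If $\nu=2$, then $\Gamma$ is smooth, with coordinates $u$ and $s=v/u$. Its projection is $(u,s)\mapsto(u,su)$, with Jacobian $u$. So the ramification divisor $E$ of $L'\to Y$ has a component of multiplicity one. We show that this contradicts the existence of the Pin structure.

The map $L|_Y\to L'$ is an affine bundle modeled on the conormal bundle of $Y$ in $K$. So \eqref{pin} gives $c_1(L')\equiv\pi^*c_1(Y)\pmod2$, that is, $[E]=0$ in $H^2(L';\bZ/2)$. On the other hand, $E$ is disjoint from the open set $L'|_{S_w}\cong S_w$, which is contractible. The map
$$H^2(L',L'|_{S_w};\bZ/2)\to H^2(L';\bZ/2)$$
is therefore injective. Its source has a basis given by the divisors contained in $L'-L'|_{S_w}$. So all the multiplicities of $E$ are even, a contradiction.

\emph{Step 3: $f$ is a character.}
Since $S_y$ is an affine space, a nowhere vanishing section of a line bundle on it is unique up to a scalar. The unipotent group $N$ therefore fixes $\theta_y$. It follows that for $g\in N$, the function $g^*f-f$ is regular on $Y$. By normality it extends to the projective variety $\overline{S_w}$, so it is a constant $\psi(g)$. Then $\psi$ is a character, and $f(gp_w)=f(p_w)+\psi(g)$. Its support $I$ is contained in $D(w)$, and $L=\overline{L_w^\psi}$.

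Finally, write $y\lessdot w$ as $y=s_\gamma w$ with $\gamma$ a positive root. The curve $U_\gamma p_w$ tends to $p_y$ at infinity. Since $\theta_y(p_y)\ne0$, the function $f$ is unbounded on this curve. So $\psi|_{U_\gamma}\neq0$, which means that $\gamma=\alpha_i$ with $i\in I$. This proves the last assertion. Applying it to $y=s_iw$ for each $i\in D(w)$ gives $I=D(w)$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{classification}]
Assume (c), and let $\psi$ have support $I=D(w)$. By \eqref{springer} and Theorem \ref{construction}, $L=L_w^\psi$ is a brane that represents $T_w\oplus\bigoplus_{y<w}T_y^{\oplus m_y}$. We show that $m_y=0$ for each $y<w$.

If $I\subset D(y)$, then Lemma \ref{sign} gives $L\cdot CC(\nabla_y^-)=0$, and so $m_y=0$ by \eqref{index}. Otherwise, pick $i\in I-D(y)$. Then $\overline{S_y^-}$ is stable under $U_{\alpha_i}$, so $\IC_y^-$ is $U_{\alpha_i}$-equivariant. The $\alpha_i$-component of $\mu_N$ therefore vanishes on $CC(\IC_y^-)$, whereas it is a nonzero constant on $L$. The two are disjoint, and again $m_y=0$. This proves (a).

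We know that $L\cap\Lambda^\opp=\{x_w\}$. If $x_w$ lay on a component $\overline{T^*_{S_y^-}K}$ with $y\ne w$, then $L\cdot CC(\IC_y^-)$ would be positive, since isolated intersections of effective complex cycles are positive. This contradicts $\cF_L\simeq T_w$ by \eqref{index}. So near $x_w$, the variety $\Lambda^\opp$ coincides with $T^*_{S_w^-}K$, to which $L$ is transverse. This proves (b).

Conversely, let $L$ be a Morse brane as in (b). By Theorem \ref{criterion}, $\cF_L$ is tilting, and $m_y$ is the multiplicity of $T^*_{S_w^-}K$ in $CC(\IC_y^-)$. This is $1$ for $y=w$, and $0$ unless $y\le w$. It is also $0$ for $y\lessdot w$, because $\overline{S_y^-}$ is smooth along $S_w^-$. So $L$ satisfies the hypothesis of Proposition \ref{rigidity}, as does any brane in (a).

It now suffices to show that any $L$ as in Proposition \ref{rigidity} equals $L_w^\psi$, and that (c) then holds. We know that $L=\overline{L_w^\psi}$. Suppose that $L\neq L_w^\psi$. The complement of a dense affine open set has pure codimension one. By \eqref{fiber}, some $L\cap L_y^\psi$ is therefore a divisor in $L$. Lemma \ref{sign} gives $L\cdot CC(\nabla_y^-)=-1$. But $\cF_L$ is tilting, so this number is non-negative by \eqref{index}.

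Hence $L=L_w^\psi$. In particular $L$ is affine, so $L\cap\Lambda^\opp$ is finite. This set is stable under the flow $\tau$, whose only fixed point on $L$ is $x_w$. So it equals $\{x_w\}$, and \eqref{springer} gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is a case of Theorem \ref{construction}.

For (2), let $w_I$ be the longest element of the parabolic subgroup of $W$ generated by the $s_i$, $i\in I$. The closure of $S_{w_I}$ is the flag variety of the corresponding Levi subgroup. The element $e_{w_I}$ is a regular nilpotent of its Lie algebra, so it lies in exactly one Borel subalgebra of it. Thus $w_I$ satisfies (c).

Conversely, suppose that $T_w$ is a holomorphic brane, and put $I=D(w)$. Then $w=w_Iv$ with $\ell(w)=\ell(w_I)+\ell(v)$. If $v\neq1$, choose a simple reflection $s$ with $vs<v$. The element $y=w_Ivs$ satisfies $y\lessdot w$ and $I\subset D(y)$. Since $i\notin D(s_iw)$ for $i\in I$, it is not of the form $s_iw$. This contradicts Proposition \ref{rigidity}, so $w=w_I$. Uniqueness follows from Theorem \ref{classification}, because the characters with support $I$ form one $H$-orbit.
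\end{proof}

\begin{example}
Let $G=SL_3$ and $w=s_1s_2$. By Theorem \ref{main}, $T_w$ is not a holomorphic brane. The cell $S_w$ has coordinates $z_1$ and $z_2$ along the roots $\alpha_1$ and $\alpha_1+\alpha_2$, of weights $1$ and $2$. The varieties $\overline{S_{s_2}^-}$ and $\overline{S_{s_1}^-}$ meet it in the $z_1$-axis and the $z_2$-axis. The polynomial $f=z_1^2+z_2$ is non-degenerate. All the varieties $\overline{S_y^-}$ are smooth, so for $y<w$ the multiplicity $m_y$ is the Milnor number of $f$ on $S_w\cap\overline{S_y^-}$. Hence $L_f$ represents $T_{s_1s_2}\oplus T_{s_2}$.
\end{example}

\begin{example}
Index the Schubert cells of a Grassmannian by words in $0$ and $1$, with $1\cdots10\cdots0$ corresponding to the point. Then $D(w)$ records the positions of the factors $01$. The condition $e_w\in\fu_V$ on a subspace $V$ reads $\operatorname{im}e_w\subset V\subset\ker e_w$. Inside $S_w$, it cuts out the Schubert cell of the word obtained by deleting all these factors simultaneously. So $T_w$ is a holomorphic brane if and only if the shortened word has the form $1\cdots10\cdots0$. This holds for every cell of a projective space. On the Grassmannian of planes in $\bC^4$, it fails exactly for the open cell $0011$.
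\end{example}

\end{document}
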